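\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}

\title{A Short Proof of the Characterization of $k$-step OSP Mechanisms,\\ with a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Obviously strategyproof (OSP) mechanisms spare agents contingent reasoning, but may require them to plan far ahead. Ferraioli and Ventre introduced $k$-step OSP mechanisms for agents who plan only $k$ moves ahead. For single-parameter agents and binary allocations, they characterized these mechanisms by a budget of $k+2$ queries per agent, and in terms of two-way greedy algorithms. We give a short, self-contained proof of both characterizations, with explicit payments and no cycle monotonicity. The statements need one correction: an agent may have to answer one more query, after her own allocation and payment are fixed. We show that this query is unavoidable for every $k$, and that it can be dropped for non-bossy allocation rules.
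\end{abstract}

\section{Introduction}
A truthful mechanism is of little use if its participants cannot tell that it is truthful. Obviously strategyproof (OSP) mechanisms \cite{Li} address this problem: at every move, the worst consequence of truthful play must be at least as good as the best consequence of a deviation. This comparison assumes that the agent plays truthfully at all her later moves, so she may need a long plan. Strong OSP \cite{PT} drops the assumption altogether. Between the two lies the notion of \emph{$k$-step OSP} of Ferraioli and Ventre \cite{FV}, in which the agent relies only on her current move and on the next $k$.

What can be implemented with such a horizon? For single-parameter agents and binary allocations, \cite{FV} gives two answers.\footnote{All references to \cite{FV} are to the arXiv version of March 2024.} The first (Main Theorem~1 there, formalized in Theorems~3 and~4) is that one needs exactly an OSP mechanism that is \emph{$k$-limited}. This means that each agent receives at most $k+2$ queries, and that the $(k+2)$-th affects her own outcome through at most one type. The second (Main Theorem~2, formalized in Theorem~6) is that one needs exactly a two-way greedy algorithm that becomes $k$-limited when consecutive queries to the same agent are merged.

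The proofs use a taxation principle, several transformations of the tree, a theory of cycle monotonicity for classes of profiles, and the characterization of OSP in \cite{FPV}. How much of this is needed?

\subsection{Our Contribution}
We derive both characterizations directly from the incentive constraints, using no outside result. They cannot be proved verbatim, because \emph{their ``only if'' parts are false as printed}. We therefore prove the following version, and show that the change cannot be avoided. Call a query \emph{idle} if the allocation of the queried agent is already fixed when it is asked. In an OSP mechanism her payment is then fixed too.

\begin{center}
\begin{minipage}{0.85\textwidth}
\textbf{Main Theorem 1 (informal).} \emph{An allocation rule has a $k$-step OSP mechanism if and only if it has an OSP mechanism that is $k$-limited except for one final idle query to each agent. This holds if and only if the rule has a two-way greedy implementation with the same property once consecutive queries are merged.}
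\end{minipage}
\end{center}

This is Theorem~\ref{thm:main}, which contains the ``if'' parts of the two characterizations of implementable rules. As in \cite{FV}, a $k$-step OSP mechanism can be brought into the restricted form without changing its payments (Theorem~\ref{thm:limit}). The idle query is of no concern to the agent who answers it, but her answer may decide the allocation of others.

\begin{center}
\begin{minipage}{0.85\textwidth}
\textbf{Main Theorem 2 (informal).} \emph{For non-bossy rules the idle query can be dropped, so both characterizations hold in their original form. For every $k$, there is a rule with a $k$-step OSP mechanism for which every OSP mechanism asks some agent $k+3$ queries.}
\end{minipage}
\end{center}

The proof of the characterization has two parts. Suppose that an agent can secure a losing outcome by deviating at her first query, and let $m$ be her largest possible cost after $k+1$ answers. She cannot count on her later moves, so winning must pay at least $m$ more than losing. Hence no cost below $m$ can later be told apart from a winner and made to lose. This one inequality bounds the number of queries. For the converse, we run the given tree as a clock auction. The resulting tree is two-way greedy by inspection, and paying each winner the last clock price makes it $k$-step OSP.

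We do not treat the approximation bounds that \cite{FV} derives as an application (its Main Theorem~3).

\section{Related Work}
The model and the statements that we reprove and correct are due to Ferraioli and Ventre \cite{FV}. We know of no other proof of them and of no earlier correction. Round-table mechanisms come from Mackenzie \cite{Mac}, and planning horizons from Pycia and Troyan \cite{PT}.

For an unbounded horizon, Li \cite{Li} characterized OSP binary allocation by personal-clock auctions. Ferraioli, Penna and Ventre \cite{FPV} characterized it on finite domains by two-way greedy algorithms, using the cycle monotonicity technique of \cite{FMPV}. We borrow several ideas from \cite{FPV}, and prove what we use. Our monotonicity is their two-cycle condition, our settled sets correspond to their revealable agents, and Lemma~\ref{lem:oneway} rests on their obstruction with four profiles.

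Paying the last clock price is standard in deferred-acceptance auctions \cite{MS}, and explicit OSP payments for greedy algorithms appear in \cite{FVpay}. Making agents reveal information as early as possible is the idea behind the gradual revelation mechanisms of Bade and Gonczarowski \cite{BG}. Zhang \cite{Zha} refines an OSP tree by tracking smaller sets of types, much as we do in Section~\ref{sec:clock}, although his refinement need not be OSP. Non-bossiness goes back to Satterthwaite and Sonnenschein \cite{SS}.

\section{Preliminaries}
There are $n$ agents. Agent $i$ has a private cost, her \emph{type}, in a finite set $D_i\subset\mathbb{R}$, and $D=\prod_i D_i$ is the set of profiles. An allocation rule is a map $f\colon D\to\{0,1\}^n$, and payments are a map $p\colon D\to\mathbb{R}^n$. When the agent $i$ is clear from the context, a profile $\vx$ \emph{wins} if $f_i(\vx)=1$ and \emph{loses} otherwise. Its utility for type $t$ is
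\[
U_t(\vx)=p_i(\vx)-t f_i(\vx).
\]
Replacing each type $t$ of agent $i$ by $-t$, and $f_i$ by $1-f_i$, adds $t$ to all values of $U_t$. This preserves all comparisons, while exchanging winning with losing and small types with large ones. The words ``by symmetry'' refer to this operation.

\subsection{Round-Table Mechanisms}
As in \cite{FV}, mechanisms are round-table mechanisms. A \emph{tree for $f$} is a finite rooted tree in which every node $v$ carries a product set $D(v)=\prod_j D_j(v)$, the root carries $D$, and $f$ is constant on the set of each leaf. Each internal node $u$ is a \emph{query} to some agent $i$. It partitions $D_i(u)$ into at least two nonempty parts, one for each child, and leaves the other factors unchanged. In a \emph{revelation query} all parts are singletons. A \emph{mechanism} is a triple $(f,p,\T)$, where $\T$ is a tree for $f$ and $p$ is also constant on each leaf.

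Two profiles of $D(u)$ are \emph{separated at $u$} if they go to different children. They are \emph{separated by $i$} if this happens at a query to $i$. Two profiles that differ only in the type of $i$ either reach the same leaf or are separated by $i$.

For a fixed agent $i$, a \emph{dropout} of a node $v$ is a profile that leaves the path from the root to $v$ at a query to $i$. It is separated by $i$ from every profile of $D(v)$. If $\vx\in D(v)$ and $t\in D_i\setminus D_i(v)$, then $(t,\vx_{-i})$ is a dropout of $v$.

Fix an integer $k\ge0$. Let $u$ be a query to $i$ and let $\va\in D(u)$. We write $H_u(\va)$ for the set of types of $i$ that remain on the path of $\va$ once she has answered $u$ and her next $k$ queries (all her remaining queries, if there are fewer).\footnote{This is the set of types of $i$ that occur in the class $\Gamma^k_u(\va)$ of \cite{FV}.} A mechanism is \emph{$k$-step OSP} if, for all $\va,\vb$ separated at a query $u$ to an agent $i$,
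\begin{equation}\label{eq:osp}
U_t(\va)\ge U_t(\vb)\qquad\text{for every } t\in H_u(\va).
\end{equation}
It is \emph{OSP} if this inequality holds for $t=a_i$. Since $a_i\in H_u(\va)$, every $k$-step OSP mechanism is OSP.

\begin{lemma}[Separated Profiles]\label{lem:pair}
Let $\va,\vb$ be separated by $i$ in an OSP mechanism.
\begin{enumerate}[label=(\roman*),nosep]
\item If $f_i(\va)=f_i(\vb)$, then $p_i(\va)=p_i(\vb)$.
\item If $\va$ wins and $\vb$ loses, then $a_i\le p_i(\va)-p_i(\vb)\le b_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
These are the inequalities $U_{a_i}(\va)\ge U_{a_i}(\vb)$ and $U_{b_i}(\vb)\ge U_{b_i}(\va)$.
\end{proof}

A tree is \emph{monotone} if $a_i<b_i$ whenever an agent $i$ separates a winning $\va$ from a losing $\vb$. By (ii), the tree of an OSP mechanism is monotone. By (i), if $f_i$ is constant on the union of two or more children of a query to $i$, then so is $p_i$.

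\section{Bounding the Number of Queries}
In this section we prove that a $k$-step OSP mechanism needs few queries. We begin with the restrictions on the last ones.

\subsection{Weakly $k$-Limited Trees}
A \emph{prefix} of $D_i$ is an initial segment, and a \emph{suffix} is a final segment. Agent $i$ is \emph{neutral up to $m$} on a product set $B$ if $f_i(\cdot,\vx_{-i})$ is constant on $B_i\setminus\{m\}$ for every $\vx_{-i}\in B_{-i}$. This property passes to product subsets of $B$.

\begin{definition}[Limited and Idle Queries]
Let $u$ be a query to $i$ and $S=D_i(u)$. Suppose that either $m=\max S$ and $S$ is a prefix or has two elements, or $m=\min S$ and $S$ is a suffix. The query is \emph{limited} if, for such an $m$, one of the following holds:
\begin{itemize}[nosep,leftmargin=1.1cm]
\item[(R)] $u$ is a revelation query and $f_i$ is constant on $\{\vx\in D(u): x_i\ne m\}$;
\item[(E)] $u$ splits $S$ into $\{m\}$ and $S\setminus\{m\}$, agent $i$ is neutral up to $m$ on $D(u)$, and $f_i(\cdot,\vx_{-i})$ is not constant on $S$ for some $\vx_{-i}\in D_{-i}(u)$.
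\end{itemize}
A query $u$ to $i$ is \emph{idle} if $f_i$ is constant on $D(u)$.
\end{definition}

\begin{definition}[Weakly $k$-Limited Trees]
A tree is \emph{weakly $k$-limited} if, on every path and for every agent, the $(k+2)$-th query (if any) is limited and the $(k+3)$-th query (if any) is an idle revelation query. It is \emph{$k$-limited} if, in addition, there is no $(k+3)$-th query.
\end{definition}

No query to an agent can follow her revelation query, so a weakly $k$-limited tree queries each agent at most $k+3$ times on a path. For OSP mechanisms, our $k$-limited trees are those of \cite{FV}.\footnote{There, idle queries are called strongly ineffective, (R) is divided into strongly ineffective and strongly only-$m$ effective revelation queries, and (E) is an only-$m$ effective extremal query. Payments are also required to be constant wherever the allocation is. This follows from Lemma~\ref{lem:pair}(i), except for a non-idle query of kind (R) with $|S|=2$, which is also of kind (E).}

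\begin{lemma}[One Type]\label{lem:one}
Let $u$ be a query to $i$ in a monotone tree, and let $i$ be neutral up to some $m\ge\max D_i(u)$ on $D(u)$. If $f_i$ is not constant on $\{\vx\in D(u):x_i\ne m\}$, then $m\in D_i(u)$ and $u$ satisfies (E). In particular, a revelation query $u$ satisfies (R) or (E), and $u$ is idle if $m\notin D_i(u)$.
\end{lemma}
\begin{proof}
By neutrality, every type in $D_i(u)\setminus\{m\}$ occurs both in a winning and in a losing profile of $D(u)$. By monotonicity, these types all lie in the same part of $u$. So $m\in D_i(u)$, and $\{m\}$ is the only other part. By monotonicity again, all profiles of $D(u)$ with type $m$ lose. Hence $f_i(\cdot,\vx_{-i})$ is not constant for a winning $\vx\in D(u)$.
\end{proof}

\subsection{The Bound}
\begin{theorem}\label{thm:limit}
If $(f,p)$ has a $k$-step OSP mechanism, then it has one whose tree is weakly $k$-limited.
\end{theorem}
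\begin{proof}
Among the trees $\T$ for which $(f,p,\T)$ is $k$-step OSP, take one that minimizes $\sum_v|D(v)|^2$. Fix an agent $i$. Call a node $v$ \emph{free} if $U_{a_i}(\va)\ge U_{a_i}(\vb)$ for all $\va,\vb\in D(v)$.

\smallskip\noindent\emph{Step 1: a child $v$ of a query $u$ to $i$ is not free if $|D_i(v)|\ge2$.}
Otherwise, replace $v$ by one child of $u$ for each $t\in D_i(v)$. This child carries the subtree of $v$ restricted to $x_i=t$, with the queries to $i$ skipped. The sum of squares decreases. On the path of each profile the other agents receive the same queries as before, so they have no new constraints. For agent $i$ the sets $H$ can only shrink. Her only new constraints concern pairs $\va,\vb\in D(v)$ that are now separated at $u$. They hold because $H_u(\va)=\{a_i\}$ and $v$ is free. This contradicts minimality.

\smallskip\noindent\emph{Step 2: the price of winning.}
Take a path with at least $k+2$ queries to $i$. Let $u_1$ be the first of them, and let $w$ be the node reached by her $(k+1)$-th answer. Put $S=D_i(w)$ and $m=\max S$. By symmetry, assume that some profile that leaves the path at $u_1$ loses. Let $\vz$ be such a profile with the largest payment $r=p_i(\vz)$.

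By Lemma~\ref{lem:pair}(i), the losing profiles that stay on the path at $u_1$ are paid exactly $r$. So no losing profile of $D(u_1)$ is paid more than $r$. If $\va\in D(w)$ wins, then $m\in S=H_{u_1}(\va)$, and \eqref{eq:osp} for the pair $\va,\vz$ gives $p_i(\va)\ge r+m$. A losing $\vb$ that is separated from $\va$ by $i$ lies in $D(u_1)$, so Lemma~\ref{lem:pair}(ii) gives
\begin{equation}\label{eq:key}
b_i\ \ge\ p_i(\va)-p_i(\vb)\ \ge\ p_i(\va)-r\ \ge\ m.
\end{equation}
Taking $\vb\in D(w)$ with $\vb_{-i}=\va_{-i}$, we see that $i$ is neutral up to $m$ on $D(w)$.

\smallskip\noindent\emph{Step 3: the later answers.}
Let $v$ be a child of a query to $i$, at or below $w$, with $|D_i(v)|\ge2$. By Step~1 it is not free. So $D(v)$ contains a winning profile, since its losing profiles are all paid $r$.

Moreover, every dropout of $v$ loses. Suppose instead that a dropout $\vc$ wins. By Lemma~\ref{lem:pair}(i), all winning profiles of $D(v)$ give $i$ the same outcome as $\vc$. In a losing profile of $D(v)$, she weakly prefers her own outcome to that one, by OSP. In a winning profile she weakly prefers winning, because it pays at least $r+m$. Thus $v$ would be free.

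By \eqref{eq:key}, every dropout of $v$ now has type at least $m$. Therefore
\begin{equation}\label{eq:prefix}
D_i(v)\supseteq\{t\in D_i:t<m\}.
\end{equation}

\noindent\emph{Step 4: conclusion.}
Taking $v=w$ in \eqref{eq:prefix} shows that $S$ is a prefix. Let $u$ be a query to $i$, at or below $w$, that is not a revelation query. Let $v$ be a child of $u$ with $|D_i(v)|\ge 2$. By \eqref{eq:prefix}, $D_i(v)=S\setminus\{m\}$ and $D_i(u)=S$, so $u$ is a $(k+2)$-th query. For a winning $\va\in D(v)$ the dropout $(m,\va_{-i})$ loses, so $u$ satisfies (E).

All other queries to $i$ at or below $w$ are revelation queries, and Lemma~\ref{lem:one} applies to them. A $(k+2)$-th one satisfies (R) or (E). A $(k+3)$-th one has domain $S\setminus\{m\}$, so it is idle.
\end{proof}

\section{From Limited Trees to Greedy Algorithms}
We next prove the converse together with the algorithmic characterization. We first recall the definitions, in the form used in \cite{FV}.

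A query $u$ to $i$ is \emph{greedy} if it splits $\min D_i(u)$ from the rest, and all profiles of $D(u)$ with that type win. It is \emph{reverse greedy} if it splits $\max D_i(u)$ from the rest, and all profiles of $D(u)$ with that type lose. Agent $i$ is \emph{revealable} at $u$ if all $\vx\in D(u)$ with $x_i<\max D_i(u)$ win, or all those with $x_i>\min D_i(u)$ lose.

A tree is \emph{two-way greedy} if every query is of one of the two kinds and, unless the queried agent is revealable, of the same kind as all her earlier queries. The \emph{compression} of a tree is obtained by repeatedly merging a query with a child that queries the same agent. A tree is \emph{(weakly) $k$-limitable} if its compression is (weakly) $k$-limited.

\begin{theorem}\label{thm:main}
For every $k\ge0$ and every $f\colon D\to\{0,1\}^n$, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item $f$ has a $k$-step OSP mechanism;
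\item $f$ has an OSP mechanism whose tree is weakly $k$-limited;
\item $f$ has a two-way greedy tree that is weakly $k$-limitable.
\end{enumerate}
\end{theorem}

We isolate a property shared by the trees in (b) and (c), and use it to build one tree that witnesses both (a) and (c).

\subsection{One-Way Trees}
For a product set $B$ and an agent $i$, let
\[
\omega(B)=\max\{x_i:\vx\in B\text{ wins}\},\qquad \lambda(B)=\min\{x_i:\vx\in B\text{ loses}\},
\]
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. The set $B$ is \emph{open} for $i$ if $\lambda(B)<\omega(B)$, and \emph{settled} otherwise. Subsets of settled sets are settled. We use the same words and notation for a node $v$, with $B=D(v)$.

A tree is \emph{one-way} if it is monotone and, for every agent $i$ and every node $v$ that is open for $i$, the dropouts of $v$ all lose or all win.

\begin{lemma}[One Direction]\label{lem:oneway}
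The tree of an OSP mechanism is one-way. So is the compression of a two-way greedy tree.
\end{lemma}
\begin{proof}
The tree of an OSP mechanism is monotone. An open node $v$ contains a winning $\va$ and a losing $\vb$ with $b_i<a_i$. If $v$ had a winning dropout $\vc$ and a losing dropout $\vd$, then Lemma~\ref{lem:pair} would give the contradiction
\[
a_i\le p_i(\va)-p_i(\vd)=p_i(\vc)-p_i(\vb)\le b_i .
\]

A two-way greedy tree is monotone by the definition of its queries. If $v$ is open, then so are its ancestors, and $i$ is revealable at none of them. So the queries to $i$ above $v$ are all of one kind. Since $|D_i(v)|\ge2$, every dropout of $v$ has a type that one of these queries split off. Hence the dropouts all win or all lose. Compression changes neither the pairs separated by $i$ nor the dropouts of the remaining nodes.
\end{proof}

Consider a query $u$ to $i$ in a one-way tree, and suppose that it is open for $i$. By monotonicity, the types $\lambda(u)$ and $\omega(u)$ go to the same child $v$, which is therefore open. Call $u$ \emph{descending} if the dropouts of $v$ all lose, and \emph{ascending} if they all win. In the descending case, monotonicity forces every dropout to have a type above $\omega(u)$, so
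\begin{equation}\label{eq:keep}
D_i(v)\supseteq\{t\in D_i: t\le\omega(u)\}.
\end{equation}
The other children of $u$ consist of dropouts of $v$, so they are settled. A later open query to $i$ therefore lies at or below $v$ and inherits its dropouts. Hence all open queries to $i$ on a path have the same direction.

\subsection{The Clock Tree}\label{sec:clock}
Let $\T$ be a one-way, weakly $k$-limited tree for $f$. We build a tree $\T^*$ from the root down. At a node with set $B$, let $u$ be the deepest node of $\T$ with $B\subseteq D(u)$. If $u$ is a leaf, stop. Otherwise $u$ queries some agent $i$, and $B_i$ meets at least two of its parts. We query $i$ as follows.
\begin{itemize}[nosep]
\item If $B$ is settled for $i$, ask a revelation query. We call it a \emph{closing} query.
\item If $B$ is open for $i$, then so is $u$, and we make a \emph{step}. If $u$ is descending, one part is the \emph{kept part} $\{t\in B_i:t\le\omega(B)\}$, and each larger type is split off as a singleton. If $u$ is ascending, the step is the symmetric one.
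\end{itemize}
By \eqref{eq:keep} and $\omega(B)\le\omega(u)$, the kept part lies within one part of $u$. So the new query has at least two parts, and each of its children is contained in a child of $u$. It follows that $\T^*$ is a finite tree for $f$. It also follows that, on the path of any profile, successive queries to $i$ in $\T^*$ come from distinct queries to $i$ in $\T$, in the same order.

On each path of $\T^*$, agent $i$ thus receives steps in a single direction, followed by at most one closing query. That direction is determined by her first query. What we prove about $i$ concerns only profiles with a common first query to her. By symmetry, we may therefore assume that \emph{her steps are descending}. Then her domain at each query is a prefix. The types split off by a step always lose and exceed the kept ones, and closing queries are asked on settled sets. So $\T^*$ is monotone.

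\begin{lemma}[Shape of the Clock Tree]\label{lem:shape}
The tree $\T^*$ is weakly $k$-limited, and it is the compression of a two-way greedy tree.
\end{lemma}
\begin{proof}
Let $B$ be the set at a $(k+2)$-th query to $i$ in $\T^*$, and let $m=\max B_i$. We claim that $i$ is neutral up to $m$ on $B$. This query comes from a query of $\T$ with at least $k+1$ earlier queries to $i$. So $B\subseteq D(u)$ for some $(k+2)$-th query $u$ to $i$ in $\T$, and $u$ is limited. If $|D_i(u)|=2$, the claim is trivial. Otherwise, note that $D_i(u)$ is a proper subset of $D_i$ that contains $\min D_i$, so it is not a suffix. Both (R) and (E) then make $i$ neutral up to $\max D_i(u)$ on $D(u)$. The claim follows, since $m\le\max D_i(u)$.

Now apply Lemma~\ref{lem:one}. If the query on $B$ is closing, it satisfies (R) or (E). If it is a step, then $\lambda(B)<\omega(B)<m$, so it satisfies (E). A $(k+3)$-th query has a domain that omits $m$, so it is idle. Its set is then settled, so it is closing. Thus $\T^*$ is weakly $k$-limited.

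Next, replace each step by a run of reverse greedy queries that split off the same types. Replace each closing query, on a set $B$, by a run that starts with reverse greedy queries for the types above $\omega(B)$, as long as two types remain. If two or more types are then left, the largest is $\omega(B)\le\lambda(B)$, and the others always win. So $i$ is revealable from there on, and greedy queries complete the run. The resulting tree is two-way greedy.

Its compression is $\T^*$, because $\T^*$ never queries an agent twice in a row. Indeed, a second query would have to be on the kept part of a step. That set is open and its largest type can win, so the query would be a step with only one part, which we have excluded.
\end{proof}

\subsection{Payments}
For a query $u$ to $i$ in $\T^*$, let $L(u)$ be the set of types $b_i$ of the losing profiles $\vb$ that $u$ separates from some winning profile. Agent $i$ is paid $0$ if she loses or is never queried. Otherwise, at a winning profile $\va$, she is paid
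\[
p_i(\va)=\min\Bigl(\{\max D_i\}\cup\bigcup_u L(u)\Bigr),
\]
where $u$ ranges over the queries to $i$ on the path of $\va$. These payments are constant on leaves.

\begin{lemma}[Clock Prices]\label{lem:pay}
The mechanism $(f,p,\T^*)$ is $k$-step OSP.
\end{lemma}
\begin{proof}
Let $\va,\vb$ be separated at a query $u$ to $i$. If both lose, both are paid $0$. If both win, then $u$ is closing, so the two paths have the same queries to $i$ and the payments are equal. In both cases \eqref{eq:osp} holds with equality.

Suppose that $\va$ wins and $\vb$ loses. We check \eqref{eq:osp} in both directions. The part of $u$ that contains $b_i$ is a singleton, so $H_u(\vb)=\{b_i\}$. Since $b_i\in L(u)$, we have $p_i(\va)\le b_i$, which is the constraint for $\vb$.

The constraint for $\va$ is that $t\le p_i(\va)$ for all $t\in H_u(\va)$. Fix such a $t$, a query $u'$ to $i$ on the path of $\va$, and $c\in L(u')$. We show that $t\le c$.

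If $u'$ is among the first $k+1$ queries to $i$, then $t$ lies in the same part of $u'$ as $a_i$. If $u'$ is a step, this is the kept part, and $t\le\omega(u')<c$. If $u'$ is closing, then $t=a_i\le\omega(u')\le\lambda(u')\le c$.

Otherwise $u'$ is the $(k+2)$-th query, because $L$ is empty at an idle query. Then $t\in D_i(u')$, so $t\le m=\max D_i(u')$. Under both (R) and (E), if $u'$ separates a winning profile from a losing one, then one of the two has type $m$. By monotonicity it is the losing one. Hence $c=m\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:limit} shows that (a) implies (b). By Lemma~\ref{lem:oneway}, each of (b) and (c) provides a one-way, weakly $k$-limited tree for $f$. For such a tree, Lemma~\ref{lem:shape} gives (c) and Lemma~\ref{lem:pay} gives (a).
\end{proof}

\section{The Role of the Idle Query}
It remains to compare Theorem~\ref{thm:main} with the statements of \cite{FV}, in which the word ``weakly'' does not appear.

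\subsection{Non-Bossy Rules}
A rule $f$ is \emph{non-bossy} if $f_i(t,\vx_{-i})=f_i(t',\vx_{-i})$ always implies $f(t,\vx_{-i})=f(t',\vx_{-i})$.

\begin{corollary}\label{cor:nonbossy}
For non-bossy $f$, Theorem~\ref{thm:main} holds with ``weakly'' deleted from (b) and (c). The mechanism in (a) can then be taken to be $k$-limited.
\end{corollary}
\begin{proof}
Take a mechanism as in (b), and let $u$ be a $(k+3)$-th query to an agent $i$. It is idle, so on $D(u)$ the rule $f$ does not depend on $x_i$, and $p_i$ is constant. Fix $t_0\in D_i(u)$, delete the query, and let every $\vx\in D(u)$ continue and be paid as $(t_0,\vx_{-i})$.

The new mechanism implements $f$. Agent $i$ has the same outcomes and fewer constraints. Every constraint of another agent is a copy of an old one. So the mechanism is OSP. The remaining queries keep their positions in the count and stay limited or idle if they were, because $f$ ignores $x_i$ on $D(u)$.

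Repeating this gives a $k$-limited OSP mechanism. Its clock tree asks no agent more queries, so it is $k$-limited too, and Lemmas~\ref{lem:shape} and~\ref{lem:pay} apply.
\end{proof}

\subsection{A Rule That Needs $k+3$ Queries}
\begin{theorem}\label{thm:lower}
For every $k\ge0$ there is a rule $f$ with a $k$-step OSP mechanism such that every monotone tree for $f$ asks some agent $k+3$ queries on one path. In particular, $f$ has no $k$-limited OSP mechanism and no $k$-limitable two-way greedy tree.
\end{theorem}
\begin{proof}
Let $n=k+4$, $D_1=\{1,\dots,n\}$, and $D_s=\{0,1\}$ for $2\le s\le n$. Agent $s\ge2$ wins if and only if $x_1=s$. Agent $1$ wins if and only if $x_s=1$ for some $s>\max\{x_1,2\}$.

\smallskip\noindent\emph{The mechanism.}
For $s=n,n-1,\dots,3$, ask agent $1$ whether her type is $s$. If it is, stop; she loses. If not, ask agent $s$ for her type. If $x_s=1$, leave the loop; agent $1$ wins and is paid $s$. If the loop runs to its end, agent $1$ loses. In these last two cases, finish by asking agent $1$ to reveal her type. All other payments are $0$.

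The queries to agents $s\ge3$ and the final query to agent $1$ leave the allocation and payment of the queried agent unchanged, so they satisfy \eqref{eq:osp}. Consider the question ``is your type $s$?''. The answer yes has utility $0$ for all types. The answer no leads to losing with payment $0$, or to winning with a payment $s'\le s$. So \eqref{eq:osp} holds for the answer yes.

For the answer no, we need $t\le s'$ for every $t\in H_u(\va)$, where $u$ is this question and $\va$ wins with payment $s'$. If $s'\ge4$, the question about $s'$ is among the first $k+1$ queries to agent $1$, so $t<s'$. If $s'=3$, her first $k+1$ answers exclude $n,\dots,4$, so $t\le3$. Thus the mechanism is $k$-step OSP.

\smallskip\noindent\emph{The lower bound.}
Take a monotone tree for $f$, and follow the path of $\vx=(1,0,\dots,0)$. For $2\le s\le n$, the profiles $\vx$ and $(s,\vx_{-1})$ give agent $s$ different allocations. So they are separated at some query $v_s$ to agent $1$. We claim that $v_s$ is strictly below $v_{s+1}$ for $2\le s<n$.

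At every node of the path down to $v_{s+1}$, types $1$ and $s+1$ of agent $1$ are both available. None of these nodes queries agent $s+1$. Indeed, such a query would separate her type $0$, which loses when $x_1=1$, from her type $1$, which wins when $x_1=s+1$.

So $x_{s+1}=1$ is available at all these nodes. If $v_s$ were one of them, it would separate $\vx$, where agent $1$ loses with type $1$, from a profile with $x_1=s$ and $x_{s+1}=1$, where she wins. This contradicts monotonicity and proves the claim.

Hence $v_n,\dots,v_2$ are $k+3$ distinct queries to agent $1$. The last assertion of the theorem follows from Lemma~\ref{lem:oneway}.
\end{proof}

Theorem~\ref{thm:lower} contradicts Theorem~3 of \cite{FV} and the ``only if'' parts of its Theorems~4 and~6. One step that fails is the paragraph after its Lemma~3. There it is inferred that, if two types other than $m$ are separated at the $(k+2)$-th query \emph{or later}, their outcome is already fixed at the $(k+2)$-th query. The lemma fixes the outcome only at the query that separates them, and other agents may move in between.

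Finally, Theorem~\ref{thm:main} is stated for rules because the tree must be allowed to change.

\begin{example}
Let $k=0$, and let a single agent with types $\{1,2,3,4\}$ win if and only if her type is at most $2$. Ask her to choose among $\{1\}$, $\{2,3\}$ and $\{4\}$, and then to choose between $2$ and $3$. This tree is $0$-limited, and it is OSP if winning pays $2$ and losing pays $0$. No payments make it $0$-step OSP. By Lemma~\ref{lem:pair}(i), winning would pay a constant $q$ and losing a constant $r$. At the first query, \eqref{eq:osp} would then require both $q-3\ge r$ and $r\ge q-2$.
\end{example}

\section{Conclusions}
For binary allocations, a horizon of $k$ moves fixes a bound on the price of winning after $k+1$ answers. That bound, together with the clock form of OSP trees, yields both characterizations of $k$-step OSP. An agent needs at most $k+2$ queries that can affect her own outcome, and at most one more that affects only the others.

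Our arguments use throughout that each agent has two possible allocations. With more allocations the budget of queries can be exceeded even by queries that are not idle \cite[Appendix~B]{FV}. We leave open whether an argument based on prices can characterize that case.

\end{document}
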